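\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Fixed Loci and Derived Equivalences of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\maketitle

\begin{abstract}
Let a finite group $G$ act on two complex projective K3 surfaces whose Mukai lattices are equivariantly Hodge isometric. We prove that every nontrivial subgroup of $G$ has isomorphic fixed loci on the two surfaces. For cyclic $G$ we answer a question of Hassett and Tschinkel: the Mukai lattice determines all the Burnside data of the action apart from two ambiguities, and both ambiguities occur.
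\end{abstract}

Hassett and Tschinkel ask in \cite[\S 4.4]{HT23a} how much of the Burnside data of a cyclic group action on a K3 surface can be recovered from the Mukai lattice. Theorem \ref{thm-cyclic} and Proposition \ref{prop-example} give the answer. Theorem \ref{thm-main} recovers the fixed locus for an arbitrary finite group. It was known that the Mukai lattice decides whether a cyclic group has a fixed point \cite[\S 4.2]{HT23a}, and that it determines an anti-symplectic involution up to isomorphism \cite[\S 4]{HT23b}. The fixed loci of purely non-symplectic automorphisms are studied through a classification in \cite[\S 7]{BH23}, which we do not use. For general groups we know of no earlier result even on the existence of a fixed point. All varieties are complex and projective, and all group actions are faithful.

\begin{definition}
Let a finite group $G$ act on K3 surfaces $X$ and $Y$. We call them \emph{$G$-partners} if there is a $G$-equivariant Hodge isometry $\tH(X,\Z)\cong\tH(Y,\Z)$ of Mukai lattices. A \emph{stratum} of $X$ is a connected component $Z$ of $X^H$ for some nontrivial subgroup $H\subset G$. We write $G_Z$ for the subgroup preserving $Z$ and $I_Z$ for the subgroup fixing $Z$ pointwise. The \emph{Burnside data} consist of the $G$-set of strata together with, for each stratum, the $G_Z$-variety $Z$ and the representation of $I_Z$ on a normal space to $Z$.
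\end{definition}

Equivariantly derived equivalent K3 surfaces are $G$-partners. From now on $X$ and $Y$ denote $G$-partners. Define a character $\delta$ by $g^*\omega=\delta(g)\omega$, where $\omega$ is a nonzero holomorphic $2$-form. It is the same for $X$ and $Y$, and $\delta(g)$ is the determinant of $g$ at each of its fixed points. By the topological Lefschetz formula, the Euler characteristics $\chi(X^g)$ and $\chi(Y^g)$ agree.

Everything else will be read off from the restriction of a Fourier--Mukai kernel to the fixed locus. We construct the kernel by the method of \cite{Orl97}, adapted to group actions as in \cite[\S 2.2]{HT23a}. The device of making its rank prime to $p$ is used in characteristic $p$ in \cite{LO15}.

\begin{lemma}
\label{lemma-kernel}
For every prime $p$ there is a coherent sheaf $E$ on $X\times Y$ of rank prime to $p$ which is the kernel of a derived equivalence and satisfies $(g\times g)^*E\cong E$ for all $g\in G$.
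\end{lemma}

\begin{proof}
Let $\phi:\tH(X,\Z)\to\tH(Y,\Z)$ be an equivariant Hodge isometry, and put
$$
v=\phi^{-1}(0,0,1)=(r,\ell,s),\qquad w=\phi^{-1}(-1,0,0)=(r',\ell',s').
$$
These are invariant algebraic classes with $(v,v)=0$ and $(v,w)=\ell\cdot\ell'-rs'-sr'=1$. We may compose $\phi$ with $-1$, with the exchange of $H^0$ and $H^4$, and with multiplication by $\exp(\ell')$. If $p$ divides both $r$ and $s$, the last coordinate of $\exp(\ell')v$ is $1$ modulo $p$. So we can assume that $r$ is positive and prime to $p$.

Let $A$ be ample, let $F$ be an $A$-semistable sheaf with Mukai vector $v$, and let $F_1\subset F$ have rank $0<r_1<r$ and the same reduced Hilbert polynomial as $F$. Then $rv(F_1)-r_1v=(0,\xi,0)$ with $\xi\cdot A=0$. Pairing with $w$ gives $\xi\cdot\ell'\equiv -r_1\pmod r$, so $\xi^\perp$ does not contain $\NS(X)^G$. The hyperplanes $\xi^\perp$ which arise in this way are locally finite in the ample cone \cite[\S 4.C]{HL10}. Hence there is an invariant $A$ for which all semistable sheaves with Mukai vector $v$ are stable. Their moduli space $M$ is then a K3 surface. Since $(v,w)=1$ there is a universal sheaf $E$ on $X\times M$, and it is the kernel of an equivalence; see \cite{Muk87} and \cite[Chapters 10 and 16]{Huy16}.

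The group $G$ acts on $M$ by pushing sheaves forward. Choose a class $B\in K(X)$ with Mukai vector $-w$. Then $\mathbf{R}pr_{M*}(B^\vee\otimes E)$ has rank one, so up to isomorphism there is exactly one universal sheaf for which its first Chern class vanishes. By Riemann--Roch this condition depends only on the invariant class $w$. The sheaf it singles out is therefore invariant.

This sheaf induces an equivariant Hodge isometry $\tH(M,\Z)\to\tH(X,\Z)$ taking $(0,0,1)$ to $v$. Composing with $\phi$, we obtain an equivariant Hodge isometry $H^2(M,\Z)\to H^2(Y,\Z)$. After a change of sign, a unique element of the Weyl group of $Y$ moves the image of the ample cone of $M$ to the ample cone of $Y$. Both cones are invariant, so this element commutes with $G$. The Torelli theorem now gives an isomorphism $M\cong Y$, which is equivariant because automorphisms of a K3 surface act faithfully on $H^2$.
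\end{proof}

Such a sheaf $E$ is simple. It can therefore be linearized for any cyclic subgroup of $G$, uniquely up to a character. Restrictions of $E$ will always be derived.

We recall from \cite{Nik79} that a symplectic automorphism of finite order $n>1$ has $n\leq 8$ and finitely many fixed points. Its eigenvalues at a fixed point are mutually inverse primitive $n$-th roots of unity, and we call this unordered pair the \emph{type} of the point. For $n=2,3,4,6$ only one type is possible. For $n=2$ and $n=3$ there are $8$ and $6$ fixed points. Each possible type occurs twice for $n=5$ and once for $n=7,8$.

A permutation representation need not determine the underlying set with its group action, nor even whether that set has a fixed point. The next result provides an actual bijection.

\begin{prop}
\label{prop-bijection}
Let $z\in G$ be symplectic of prime order $p$, and let $\Gamma=\{g\in G: gzg^{-1}=z^{\pm1}\}$. There is a $\Gamma$-equivariant bijection $X^z\to Y^z$.
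\end{prop}

\begin{proof}
The group $\Gamma$ preserves types. If $p=7$ it acts trivially on both three-element sets, so assume $p\leq5$. Take $E$ as in Lemma \ref{lemma-kernel} and linearize it for $\langle z\rangle$. For $x\in X^z$ and $y\in Y^z$, let $\tau(x,y)$ be the alternating trace of $z$ on the fibre of $E$ at $(x,y)$. It lies in $\Z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity, and
\begin{equation}
\label{equation-congruence}
\tau(x,y)\equiv\mathrm{rank}(E)\not\equiv 0\pmod{1-\zeta}.
\end{equation}
Let $d_x=\det(1-z\mid T_xX)$ and $d_y=\det(1-z\mid T_yY)$. These numbers are totally positive. Put
$$
P(x,y)=\frac{|\tau(x,y)|^2}{d_xd_y}.
$$
This does not depend on the linearization, and it is unchanged when $z$ is replaced by $z^{-1}$. Since $E$ is invariant, $P(gx,gy)=P(x,y)$ for $g\in\Gamma$.

Write $E_y=E|_{X\times y}$. The equivalence identifies $\mathrm{Ext}^*(E_y,E_y)$ with $\mathrm{Ext}^*(\OO_y,\OO_y)=\bigwedge^*T_yY$, compatibly with $z$. The alternating trace of $z$ on this space is $d_y$. By the holomorphic Lefschetz formula for $E_y^\vee\otimes E_y$ it is also $\sum_x|\tau(x,y)|^2/d_x$. Thus $\sum_xP(x,y)=1$. The sheaf $E$ is the kernel of an equivalence in the opposite direction too, so $\sum_yP(x,y)=1$. We now list the possible entries of a row or column of $P$.

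If $p=2$, the entries of $16P$ are eight odd squares with sum $16$. They are $9,1,\dots,1$.

If $p=3$, the entries of $9P$ are six positive integers, congruent to $1$ modulo $3$, with sum $9$. They are $4,1,\dots,1$.

If $p=5$, put $\varphi=(1+\sqrt5)/2$. Each $d_x$ and $d_y$ is $\sqrt5\,\varphi^{\pm1}$. By (\ref{equation-congruence}), the entries of $5P$ are four totally positive elements of $\Z[\varphi]$ with sum $5$. Their traces over $\Q$ are at least $2$ and add up to $10$. The totally positive integers of trace at most $4$ are $1$, $\varphi^{\pm2}$ and $2$. So the entries are either $2,1,1,1$ or $\varphi^2,\varphi^{-2},1,1$.

In every case, each row and each column of $P$ has exactly one entry greater than $1/3$. These entries form the graph of an equivariant bijection.
\end{proof}

Next we consider fixed curves of positive genus. As in \cite{Ber07}, the first Chern class of the kernel gives a map of Jacobians. Here the map has cyclotomic coefficients, which we remove by an argument in the spirit of \cite{BK80}.

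\begin{prop}
\label{prop-curves}
Assume $G$ is cyclic. There is an equivariant bijection $Z\mapsto Z'$ from the strata of $X$ which are curves of positive genus to those of $Y$, such that $I_Z=I_{Z'}$ and $Z\cong Z'$. The isomorphism can be chosen $G_Z$-equivariant unless $Z$ has genus one and $G_Z$ acts on it by translations. In that case it can be chosen equivariant up to an automorphism of $G_Z/I_Z$.
\end{prop}

\begin{proof}
Fix a non-symplectic $h\in G$ of prime order $p$ and put $\zeta=\delta(h)$. Let $C$ and $C'$ be the unions of the curves in $X^h$ and $Y^h$. It is enough to construct the bijection for the components of $C$ and $C'$. Indeed, as the groups $I_Z$ are preserved, we can then use for each stratum $Z$ the smallest prime dividing $|I_Z|$.

Take $E$ as in Lemma \ref{lemma-kernel} and linearize it for $G$. Write $E|_{C\times C'}=\bigoplus_{j\in\Z/p}E_j$, where $h$ acts on $E_j$ by $\zeta^j$. The K\"unneth component of $c_1(E_j)$ in $H^1\otimes H^1$ is a $G$-equivariant morphism of Hodge structures
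$$
\alpha_j:H^1(C',\Z)\to H^1(C,\Z).
$$
We have $\sum_j\alpha_j=0$ because $H^1(X)=0$. Let $\alpha_j^\dagger$ be the adjoint for the cup product, which is also the adjoint for the Hodge metrics. Extend scalars to $\Z[\zeta]$, extend $\dagger$ by complex conjugation, and put $u=\sum_j\zeta^j\alpha_j$. We claim that
\begin{equation}
\label{equation-unitary}
u^\dagger u=|1-\zeta|^2.
\end{equation}

For an $h$-equivariant complex, let $\ch_h$ be the sum of the Chern characters of its eigensummands on the fixed locus, weighted by the eigenvalues. Let $q:Y\times X\times Y\to Y\times Y$ be the projection and let $N$ be the normal bundle of $X^h$. The Lefschetz--Riemann--Roch formula \cite{BFQ79} reads
$$
\ch_h\big(\mathbf{R}q_*(pr_{12}^*E^\vee\otimes pr_{23}^*E)\big)=\int_{X^h}\frac{\ch_h(pr_{12}^*E^\vee)\,\ch_h(pr_{23}^*E)\,\mathrm{td}(X^h)}{\ch_h(\lambda_{-1}N^\vee)}.
$$
We compare components in $H^1(C')\otimes H^1(C')$, viewed as endomorphisms of $H^1(C')$. The inverse of our equivalence has kernel $E^\vee[2]$, so the complex on the left is $\OO_\Delta[-2]$ twisted by a character. The restriction of $\OO_\Delta$ to $C'\times C'$ has class $\Delta_*\lambda_{-1}N_{C'/Y}^\vee$. Hence the left side gives $1-\zeta$ times a root of unity. On the right, the isolated points of $X^h$ contribute nothing. On $C$ only the product of the two $H^1\otimes H^1$ components contributes, and this product already has top degree along $C$. Hence the right side gives $u^\dagger u/(1-\zeta)$ times a root of unity. So $u^\dagger u$ is a scalar of absolute value $|1-\zeta|^2$. It is positive semidefinite, which proves (\ref{equation-unitary}).

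In particular $u$ is injective, and by symmetry $H^1(C)$ and $H^1(C')$ have the same rank. Since $\sum_j\alpha_j=0$, the map $v=u/(1-\zeta)$ still has coefficients in $\Z[\zeta]$. It is invertible with inverse $v^\dagger$. If $p=2$, then $\beta=v=\alpha_0$ is an equivariant integral Hodge isometry.

Suppose $p$ is odd. Let $R_0$ be the ring of Hodge endomorphisms of $H^1(C',\Z)$, and put $R=R_0\otimes\Z[\zeta]$ and
$$
U=\{w\in R: w^\dagger w=1,\ w\equiv1\bmod(1-\zeta)\}.
$$
This group is stable under $G$ and under $\mathrm{Gal}(\Q(\zeta)/\Q)$. It is bounded in every complex embedding, hence finite. A root of unity congruent to $1$ modulo $1-\zeta$ lies in $\mu_p$, and one congruent to $1$ modulo $(1-\zeta)^2$ equals $1$. Applying this to the eigenvalues of elements and of commutators, we see that $U$ is abelian and killed by $p$. For $w\in U$ the spectral projectors $\prod_{j\neq i}(w-\zeta^j)/(\zeta^i-\zeta^j)$ lie in $R$, because each factor does. So the projectors $e$ onto the simultaneous eigenspaces of $U$ lie in $R$. They are self-adjoint, and they are permuted by $G$ and by the Galois group. If a Galois automorphism $\sigma$ moved $e$, then $e=e^2\equiv e\,\sigma(e)=0$ modulo $1-\zeta$, which is impossible for a nonzero idempotent. Thus each $e$ lies in $R_0$.

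Now $v^{-1}\sigma(v)\in U$, so $\sigma(ve)=\xi_\sigma ve$ for a cocycle $\xi$ with values in $\mu_p$. The Galois group has order prime to $p$, so $\xi$ is a coboundary. Hence there is a unique $k(e)\in\Z/p$ for which $\zeta^{-k(e)}ve$ is Galois invariant. It follows that $\beta=\sum_e\zeta^{-k(e)}ve$ is an equivariant integral Hodge isometry. Moreover
$$
\sum_j\zeta^j\alpha_je=(\zeta^{k(e)}-\zeta^{k(e)+1})\beta e\quad\text{and}\quad\sum_j\alpha_je=0.
$$
Up to scaling, the only rational relation among the $\zeta^j$ is that their sum vanishes. Therefore $\alpha_{k(e)}e=\beta e$.

Let $p$ be arbitrary again. A principally polarized abelian variety decomposes uniquely into indecomposable factors, and the Jacobian of a connected curve is indecomposable \cite[\S 3]{CG72}. So $\beta$ matches the components $Z\subset C$ and $Z'\subset C'$ of positive genus equivariantly, and it gives $G_Z$-equivariant isomorphisms of their polarized Jacobians. For odd $p$ the same fact shows that each $H^1(Z')$ lies in the image of a single $e$. Thus in all cases $\beta$ agrees on $H^1(Z')$ with some $\alpha_k$.

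If $Z$ has genus at least two, then $\pm\beta$ comes from an isomorphism $Z\cong Z'$ by the Torelli theorem. This isomorphism is equivariant since automorphisms act faithfully on $H^1$. Suppose $Z$ has genus one. If a generator of $G_Z$ acts nontrivially on the Jacobian, it has fixed points on $Z$ and $Z'$. Taking these as origins turns $\beta$ into an equivariant isomorphism. Otherwise the generator acts by translations $t$ and $t'$, and the line bundle $\det(E_k)|_{Z\times Z'}$ is invariant under translation by $(t,t')$. Restricting this invariance to the two factors gives
$$
at\pm\beta(t')=0,\qquad a't'\pm\beta^{-1}(t)=0,
$$
where $a$ and $a'$ are the degrees of the line bundle on the factors. So $t$ and $\beta(t')$ generate the same subgroup. This proves both $I_Z=I_{Z'}$ and the last assertion.
\end{proof}

We turn to the weights at isolated fixed points. The Lefschetz formulas on the surface do not determine them in general; see \cite[\S 7]{BH23}, where an automorphism is also compared with its powers. The missing equations come from the Eichler trace formula on the curves fixed by these powers, which Proposition \ref{prop-curves} allows us to use. For $1\neq g\in G$ and a root of unity $a$, put
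$$
W^X_g(a)=\sum_Z\chi(Z)\cdot(\text{multiplicity of $a$ as an eigenvalue of $g$ on $T_X|_Z$}),
$$
where $Z$ runs over the components of $X^g$. Call a cyclic action \emph{exceptional} if $|G|=10$, the character $\delta$ has order two, and $X^G$ consists of two points. This condition holds for $X$ if and only if it holds for $Y$.

\begin{prop}
\label{prop-weights}
If $G$ is cyclic and the action is not exceptional, then $W_g^X=W_g^Y$ for all $g\neq1$.
\end{prop}

\begin{proof}
Let $g$ have order $N$ and let $\delta=\delta(g)$ have order $m$. Write $N=nm$, $W=W_g^X$ and $D=W_g^X-W_g^Y$. From the definition,
\begin{equation}
\label{equation-symmetry}
W(a)=W(\delta/a),\qquad\sum_{a\in\mu_N}W(a)=2\chi(X^g).
\end{equation}
Put $c(a)=(1+a)/(1-a)$ for $a\neq1$ and $c(1)=0$. These numbers are purely imaginary, and $c(a^{-1})=-c(a)$. For $\delta\neq1$, the holomorphic Lefschetz formula on $X$ is
$$
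1+\delta^{-1}=\sum_x\frac{1}{(1-a_x)(1-b_x)}+\sum_Z\frac{\chi(Z)}{2}\cdot\frac{1+\delta}{(1-\delta)^2}.
$$
Here $x$ runs over the isolated fixed points, with eigenvalues $a_x$ and $b_x$, and $Z$ runs over the fixed curves. Multiply by $2(1-\delta)$ and use $c(a)+c(b)=2(1-ab)/((1-a)(1-b))$. The result is
\begin{equation}
\label{equation-surface}
\sum_{a\in\mu_N}W(a)c(a)=2(\delta^{-1}-\delta).
\end{equation}
By (\ref{equation-symmetry}) this also holds for $\delta=1$.

Let $e<N$ divide $N$, and let $C$ be the union of the curves in $X^{g^e}$. An isolated fixed point of $g$ has an eigenvalue $a\in\mu_e$ exactly when it lies on $C$. This eigenvalue is then unique, and it is the one tangent to $C$. If $g$ fixes a curve, then $\delta$ has order $N$ and so $\delta\notin\mu_e$. In the holomorphic Lefschetz formula for $g$ on $C$, an isolated fixed point contributes $1/(1-a)=(1+c(a))/2$, and a fixed component contributes a real number. Taking imaginary parts, we get
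\begin{equation}
\label{equation-curve}
\sum_{a\in\mu_e}W(a)c(a)=-2i\,\mathrm{Im}\,\tr\big(g^*\mid H^1(C,\OO_C)\big).
\end{equation}
The right side is the same for $X$ and $Y$ by Proposition \ref{prop-curves}, since translations act trivially on cohomology.

By (\ref{equation-surface}), (\ref{equation-curve}) and M\"obius inversion, the sum of $D(a)c(a)$ over the roots of unity of exact order $e$ vanishes for every $e\mid N$. We have $c(\exp(2\pi ij/e))=i\cot(\pi j/e)$, and the numbers $\cot(\pi j/e)$ with $0<j<e/2$ and $\gcd(j,e)=1$ are linearly independent over $\Q$ \cite{Oka81}. Hence $D(a)=D(a^{-1})$ for all $a$. Together with (\ref{equation-symmetry}), this shows that $D$ is constant on the cosets of $\mu_m$ in $\mu_N$.

If $n=1$, there is one coset and $D=0$ by (\ref{equation-symmetry}). If $n>1$, then $z=g^m$ is symplectic of order $n$, and $X^g\subset X^z$ is finite. The sum of $W$ over the coset $\{a:a^m=\xi\}$ is the total multiplicity of $\xi$ as an eigenvalue of $z$ at the points of $X^g$. So $D=0$ if and only if $X^g$ and $Y^g$ contain equally many points of each type for $z$. For $n=2,3,4,6$ this follows from $|X^g|=|Y^g|$. For $n=7,8$ it holds because $g$ preserves types and therefore fixes all of $X^z$ and $Y^z$.

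Suppose then that $D\neq0$, so that $n=5$. Each of $X^z$ and $Y^z$ consists of two pairs, one of each type. We must have $|X^g|=|Y^g|=2$, with the two sets of different types. Hence $W_g^X$ and $W_g^Y$ are supported on different cosets. So $W_g^X$ is itself constant on cosets, and it has sum $2$ on one of them. This gives $m\mid2$, and $m\neq1$ because $X^g\neq X^z$. We have shown that $D\neq0$ forces $N=10$, $m=2$ and $|X^g|=2$.

In this situation $G$ preserves the two pairs in $X^z$, and $g$ acts as a transposition. Since $G$ is cyclic, this transposition generates its image in $(\Z/2)^2$. So $X^G=X^g$, and likewise $Y^G=Y^g$. As $z$ has different eigenvalues on these two sets, $W_\gamma^X\neq W_\gamma^Y$ for a generator $\gamma$ of $G$. Applying the previous paragraph to $\gamma$ shows that the action is exceptional.
\end{proof}

\begin{thm}
\label{thm-cyclic}
Let $G$ be cyclic and let $X,Y$ be $G$-partners on which the action is not exceptional. There is an equivariant bijection $Z\mapsto Z'$ from the strata of $X$ to those of $Y$ such that $I_Z=I_{Z'}$, the normal representations of this group are isomorphic, and $Z\cong Z'$. The last isomorphism can be chosen $G_Z$-equivariant unless $Z$ is a curve of genus one on which $G_Z$ acts by translations. In that case it can be chosen equivariant up to an automorphism of $G_Z/I_Z$.
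\end{thm}

\begin{proof}
On a curve, the normal representation is $\delta|_{I_Z}$. So Proposition \ref{prop-curves} takes care of the curves of positive genus. Since $G$ is abelian, the remaining strata with any given data form a union of orbits $G/G_Z$, and it suffices to count them.

Let $H=\langle g\rangle$ be nontrivial. For $a\neq1,\delta(g)$, the value $W_g^X(a)$ determines the number of isolated points of $X^H$ with eigenvalues $a$ and $\delta(g)/a$. By Proposition \ref{prop-weights} and descending induction on $H$, the surfaces have equally many point strata with each stabilizer and tangent representation.

For rational curves, call $(x,Z)$ a \emph{flag} if $Z$ is a curve stratum and $x\in Z$ has $G_x\neq I_Z$. Then $G_x$ preserves $Z$. Attach to the flag the pair $(G_x,\psi)$, where $\psi$ is the character on $T_xZ$; its kernel is $I_Z$. Both characters in $T_xX$ are nontrivial, so $x$ is a point stratum. Conversely, each non-faithful character in the tangent representation at a point stratum gives exactly one flag. Hence $X$ and $Y$ have equally many flags with each pair $(G_x,\psi)$. By Proposition \ref{prop-curves} the same is true of the flags on curves of positive genus, as a curve on which $G_Z$ acts by translations carries none. So it is true of the flags on rational curves.

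A rational stratum with $G_Z\neq I_Z$ carries exactly two flags. Their pairs are $(G_Z,\psi)$ and $(G_Z,\psi^{-1})$, and these determine the action. This counts such strata. Finally, for $H=\langle g\rangle$ nontrivial, $W_g^X(1)$ is the sum of $\chi(Z)$ over the curve strata with $I_Z\supset H$. By descending induction, $X$ and $Y$ have equally many rational strata with $I_Z=H$. Subtracting those already counted leaves the ones with $G_Z=I_Z=H$.
\end{proof}

One example shows that neither exception can be removed. It is an equivariant version of the derived equivalences between genus one curves in \cite{AKW17}.

\begin{prop}
\label{prop-example}
There are $\Z/10$-partners $X$ and $Y$ whose tangent representations at the fixed points differ. Moreover each has a unique stratum of genus one, and these strata are not equivariantly isomorphic.
\end{prop}

\begin{proof}
The rational elliptic surface $y^2+(1-t)xy-ty=x^3-tx^2$ has the section $P=(0,0)$ of order five. It has fibres of type $I_5$ over $0$ and $\infty$, and of type $I_1$ over the roots $t_1,t_2$ of $t^2-11t-1$. Pull it back along the double cover branched at $t_1$ and at a general point $t_0$, and let $X$ be the relatively minimal model. Its singular fibres are $4I_5+I_2+2I_1$, so $X$ is a K3 surface. Let $z$ be translation by $P$, let $\iota$ be the covering involution, and let $G=\langle z,\iota\rangle\cong\Z/10$. Let $Y$ be the same surface, with $z$ acting as translation by $2P$ and $\iota$ acting as before.

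The four fixed points of the symplectic automorphism $z$ are the nodes of the fibres of types $I_1$ and $I_2$. The involution exchanges the two $I_1$ fibres and fixes the identity component of the $I_2$ fibre pointwise. So $X^G$ consists of the two nodes on that component. At both of them $z$ has eigenvalues $\xi^{\pm1}$ for one primitive fifth root of unity $\xi$, whereas on $Y^G$ it has eigenvalues $\xi^{\pm2}$. The only stratum of genus one is the fibre over $t_0$, on which $z$ translates by $P$ and by $2P$ respectively. These translations are not conjugate, since the only automorphisms of this elliptic curve fixing the origin are $\pm1$.

It remains to see that $X$ and $Y$ are partners. Let $f$ be the fibre class and let $S$ be the sum of the five sections $kP$. The Mukai vectors $v=(0,f,2)$ and $w=(2,S,0)$ are invariant, and $(v,w)=1$. A strictly $A$-semistable sheaf with Mukai vector $v$ has a subsheaf with Euler characteristic $1$, supported on a proper subcurve $C$ of a fibre with $A\cdot(2C-f)=0$. There are finitely many proper subcurves of fibres, and $S\cdot(2C-f)$ is odd for each of them. So for a suitable invariant $A$ there are no such sheaves. As in the proof of Lemma \ref{lemma-kernel}, the moduli space $M$ is then a K3 surface with an invariant universal sheaf, hence a $G$-partner of $X$. Send a point $Q$ of a smooth fibre with origin $O$ to the line bundle $\OO((Q)+(O))$ on that fibre. This is a birational map from $Y$ to $M$, and hence an isomorphism. Pushing the line bundle forward by translation by $P$ replaces $Q$ with $Q+2P$, and the map commutes with $\iota$. So the isomorphism is equivariant.
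\end{proof}

\begin{remark}
For abelian surfaces even the existence of a fixed point is not an equivariant derived invariant. We use the equivalence between $\Pic^0$ and $\Pic^{g-1}$ from \cite{AAFH21}. Let $C$ be the curve $y^2=x^5-x$ and let $G=\mathrm{Aut}(C)$. Pull back the theta divisor along the addition map $\Pic^0(C)\times\Pic^1(C)\to\Pic^1(C)$. The resulting line bundle is $G$-linearized and is the kernel of an equivalence. The origin of $\Pic^0(C)$ is fixed. A fixed point of $\Pic^1(C)$ would be an invariant theta characteristic, that is, an invariant branch point or an invariant partition of the six branch points into two triples. Neither exists, since $G$ permutes the branch points as the rotation group $S_4$ permutes the vertices of an octahedron, and $A_4$ is already transitive on them.
\end{remark}

For K3 surfaces we can now treat every finite group.

\begin{thm}
\label{thm-main}
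Let $G$ be a finite group and let $X,Y$ be K3 surfaces which are $G$-partners. Then $X^H\cong Y^H$ for every nontrivial subgroup $H\subset G$. In particular, $G$ has a fixed point on $X$ if and only if it has one on $Y$.
\end{thm}

\begin{proof}
Suppose first that $H$ is cyclic. If its action is exceptional, both fixed loci consist of two points. Otherwise apply Theorem \ref{thm-cyclic} to $H$, and note that $X^H$ is the disjoint union of the strata with $I_Z=H$.

Now let $H$ be non-cyclic. There is nothing to prove if both fixed loci are empty, so by symmetry we may assume that $H$ fixes a point $x\in X$. Then $H$ embeds in $\mathrm{GL}(T_xX)$. The subgroup $H_0=H\cap\mathrm{SL}(T_xX)$ is nontrivial because $H/H_0$ is cyclic. If $H_0$ has even order, it contains the central element $z=-1$. If it has odd order, it is cyclic, and we take any $z\in H_0$ of prime order. Conjugation by $H$ preserves $\langle z\rangle$ and preserves eigenvalues, so it sends $z$ to $z^{\pm1}$. In either case Proposition \ref{prop-bijection} gives an $H$-equivariant bijection of finite sets $X^z\to Y^z$, and therefore
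$$
X^H=(X^z)^H\cong(Y^z)^H=Y^H.
$$
\end{proof}

\begin{thebibliography}{AAFH21}

\bibitem[AAFH21]{AAFH21}
N.~Addington, B.~Antieau, S.~Frei, and K.~Honigs.
Rational points and derived equivalence.
\emph{Compos. Math.}, 157:1036--1050, 2021.

\bibitem[AKW17]{AKW17}
B.~Antieau, D.~Krashen, and M.~Ward.
Derived categories of torsors for abelian schemes.
\emph{Adv. Math.}, 306:1--23, 2017.

\bibitem[Ber07]{Ber07}
M.~Bernardara.
Fourier--Mukai transforms of curves and principal polarizations.
\emph{C. R. Math. Acad. Sci. Paris}, 345:203--208, 2007.

\bibitem[BFQ79]{BFQ79}
P.~Baum, W.~Fulton, and G.~Quart.
Lefschetz--Riemann--Roch for singular varieties.
\emph{Acta Math.}, 143:193--211, 1979.

\bibitem[BH23]{BH23}
S.~Brandhorst and T.~Hofmann.
Finite subgroups of automorphisms of K3 surfaces.
\emph{Forum Math. Sigma}, 11, 2023. arXiv:2112.07715.

\bibitem[BK80]{BK80}
H.-J.~Bartels and Y.~Kitaoka.
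Endliche arithmetische Untergruppen der $\mathrm{GL}_n$.
\emph{J. Reine Angew. Math.}, 313:151--156, 1980.

\bibitem[CG72]{CG72}
C.~H.~Clemens and P.~A.~Griffiths.
The intermediate Jacobian of the cubic threefold.
\emph{Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn.
\emph{The geometry of moduli spaces of sheaves}.
Second edition, Cambridge University Press, 2010.

\bibitem[HT23a]{HT23a}
B.~Hassett and Yu.~Tschinkel.
Equivariant derived equivalence and rational points on K3 surfaces.
\emph{Commun. Number Theory Phys.}, 17, 2023. arXiv:2205.14470.

\bibitem[HT23b]{HT23b}
B.~Hassett and Yu.~Tschinkel.
Involutions on K3 surfaces and derived equivalence.
arXiv:2303.03294, 2023.

\bibitem[Huy16]{Huy16}
D.~Huybrechts.
\emph{Lectures on K3 surfaces}.
Cambridge University Press, 2016.

\bibitem[LO15]{LO15}
M.~Lieblich and M.~Olsson.
Fourier--Mukai partners of K3 surfaces in positive characteristic.
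\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 48:1001--1033, 2015.

\bibitem[Muk87]{Muk87}
S.~Mukai.
On the moduli space of bundles on K3 surfaces. I.
In \emph{Vector bundles on algebraic varieties (Bombay, 1984)}, pages 341--413. Tata Inst. Fund. Res., 1987.

\bibitem[Nik79]{Nik79}
V.~V.~Nikulin.
Finite groups of automorphisms of K\"ahlerian K3 surfaces.
\emph{Trudy Moskov. Mat. Obshch.}, 38:75--137, 1979.

\bibitem[Oka81]{Oka81}
T.~Okada.
On an extension of a theorem of S.~Chowla.
\emph{Acta Arith.}, 38:341--345, 1981.

\bibitem[Orl97]{Orl97}
D.~O.~Orlov.
Equivalences of derived categories and K3 surfaces.
\emph{J. Math. Sci. (New York)}, 84:1361--1381, 1997.

\end{thebibliography}

\end{document}
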